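# The Camassa–Holm equation as a Burgers system: a short proof of well-posedness in $H^1\cap W^{1,\infty}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linares, Ponce and Sideris proved that the Camassa–Holm equation on the line is locally well-posed in $H^1\cap W^{1,\infty}$, a class containing the peakons. We give a short, self-contained proof. Adjoining the unknown $r=(1+\partial_x)^{-1}(u_x^2/2)$ turns the equation into a Burgers system whose source term is Lipschitz in $L^2$ on bounded sets of $H^1\cap W^{1,\infty}$. One contraction estimate in $L^2$ then gives existence, uniqueness and stability.

## 1. Introduction

Fix $\kappa\in\mathbb R$ and write $\partial=\partial_x$. The Camassa–Holm equation
$$u_t-u_{txx}+\kappa u_x+3uu_x=2u_xu_{xx}+uu_{xxx}$$
is obtained by applying $1-\partial^2$ to
$$u_t+uu_x=-P_x,\qquad P=(1-\partial^2)^{-1}\big(g+\tfrac12u_x^2\big),\qquad g=u^2+\kappa u. \tag{CH}$$
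As in [LPS], a solution means a solution of (CH), here in the sense of distributions.

Let $Y=L^2\cap L^\infty(\mathbb R)$ and $X=H^1\cap W^{1,\infty}(\mathbb R)$, with norms
$$\|h\|_Y=\|h\|_2+\|h\|_\infty,\qquad \|h\|_X=\|h\|_Y+\|h'\|_Y .$$
For $I=[-T,T]$, let $L^\infty(I;X)$ consist of the measurable functions $f(t,x)$ with $\|f(t)\|_X$ essentially bounded. Put
$$E_T=C(I;L^2)\cap L^\infty(I;X),\qquad Z_T=E_T\cap C(I;H^1)\cap C^1(I;L^2).$$

**Theorem.** *There is a nonincreasing function $T:[0,\infty)\to(0,\infty)$ with the following properties.*

**(a) Existence.** *For $u_0\in X$ and $T=T(\|u_0\|_X)$, equation (CH) has a solution $u\in Z_T$ with $u(0)=u_0$ and $\sup_{|t|\le T}\|u(t)\|_X\le2\|u_0\|_X$.*

**(b) Uniqueness.** *For every $\tau>0$, two solutions in $E_\tau$ with the same initial value coincide.*

**(c) Continuous dependence.** *Suppose that $\|u_0^n\|_X\le B$ and $u_0^n\to u_0$ in $H^1$. Then, on $I=[-T(B),T(B)]$, the solutions $u^n$ converge to $u$ in $C(I;H^1)\cap C^1(I;L^2)$, and weak-star in $L^\infty(I;W^{1,\infty})$.*

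**(d) Lipschitz stability.** *Let $d(u,v)=\|u-v\|_2+\frac12\|u_x^2-v_x^2\|_{H^{-1}}$. If $\|u_0\|_X,\|v_0\|_X\le B$, the corresponding solutions satisfy*
$$d(u(t),v(t))\le4\,d(u_0,v_0),\qquad |t|\le T(B).$$

Parts (a)–(c) contain Theorem 1.1 of Linares, Ponce and Sideris [LPS], whose norm on $X$ is equivalent to ours up to absolute constants. Continuity into $Z_T$ in that theorem means continuity into $C(I;H^1)\cap C^1(I;L^2)$; see [LPS, §3.4]. Continuity in the norm of $L^\infty(I;W^{1,\infty})$ is false, as the peakons $ce^{-|x-ct|}$ show [LPS, Remark 1.3].

Part (d), and the fact that $H^1$ convergence of the data suffices in (c), are not stated in [LPS]. Here they need no extra work.

### Previous results

Estimates in the original variables give well-posedness in $H^s$ for $s>3/2$ (Li–Olver [LO], Rodríguez-Blanco [RB]) and in $B^{3/2}_{2,1}$ (Danchin [D]). They also give existence and uniqueness when $u_0-u_0''$ is a positive finite measure (Constantin–Molinet [CM]). None of these classes contains $X$.

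The well-posedness proofs I know at Lipschitz regularity solve a nonlinear differential equation in Lagrangian coordinates and then transform back. This is the method of De Lellis, Kappeler and Topalov [DKT] on the circle, and of [LPS] on the line, where it takes eighteen lemmas and five intermediate theorems. Lee and Preston [LP] use it for a smaller class of $C^1$ data, which excludes peakons.

The theory of global conservative solutions also goes through characteristic coordinates (Bressan–Constantin [BC], Holden–Raynaud [HR], Bressan–Chen–Zhang [BCZ]). A recent preprint [LS] states a uniqueness criterion for weak solutions of the periodic two-component system.

### What is new

The contribution of this paper is the proof. For Burgers' equation with data in $X$, one bounds the iterates in $X$ and contracts in $L^2$. This fails for (CH), because $u\mapsto P_x$ is not even $L^2$-continuous on bounded sets of $X$. For example, if $0\ne\chi\in C_c^\infty$, then $u=n^{-1}\chi(x)\sin nx$ tends to $0$ in $L^2$, while $u_x^2$ tends weakly to $\chi^2/2$.

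One extra unknown removes this obstruction. Let
$$A=(1+\partial)^{-1},\qquad A^*=(1-\partial)^{-1}.$$
For a pair $U=(u,r)$, define
$$g=u^2+\kappa u,\qquad P=A^*(Ag+r),\qquad H=g-P-r .$$
When $r=A(\frac12u_x^2)$, this $P$ is the one in (CH). We treat $r$ as independent of $u$ and solve
$$\boxed{\quad u_t+uu_x=-P_x,\qquad r_t+ur_x=A(u_xH).\quad} \tag{S}$$
We abbreviate (S) as $U_t+uU_x=F(U)$.

The square $u_x^2$ does not occur in (S). The one derivative left inside $A$ occurs linearly and can be integrated by parts, so the argument for Burgers' equation applies.

This removes the main steps of the Lagrangian proofs. There are no estimates for kernels depending on the flow, no continuity theory for inversion and composition of homeomorphisms, and no transfer of time differentiability between coordinate systems. Characteristics appear only in the textbook Lemma 1, for one given vector field, and two flows are never compared. We use no earlier result on (CH), not even the existence of smooth solutions.

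Several ingredients have precedents.

- Treating the energy density as an independent unknown goes back to [BC, HR].
- Carrillo, Grunert and Holden [CGH] adjoin an evolution equation for the pressure and make $L^2$ estimates, after a solution-dependent change of the space variable.
- Contracting in a weak norm on a ball of a strong norm is classical; see Kato [K].
- Identity (6) below is a renormalization in the sense of DiPerna and Lions, a technique used for (CH) by Xin and Zhang [XZ]. We prove it directly.

## 2. Three lemmas

The norm of a pair is the sum of the norms of its components. In Sections 2 and 3, $T>0$ is arbitrary, $I=[-T,T]$ and $E=E_T$. We use three elementary facts.

First, $X$ is an algebra, and its closed balls are closed in $L^2$ by weak compactness. So for $w\in E$, the bound on $\|w(t)\|_X$ holds for every $t$. Such a $w$ is continuous on $I\times\mathbb R$, because $\|h\|_\infty^2\le\|h\|_2\|h'\|_2$.

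Second, in a Hilbert space, weak convergence together with convergence of norms implies strong convergence. Thus, for $h_n,h\in H^1$,
$$h_n\to h\text{ in }L^2\ \text{ and }\ \|h_n\|_{H^1}\to\|h\|_{H^1}\quad\Longrightarrow\quad h_n\to h\text{ in }H^1, \tag{1}$$
where $\|h\|_{H^1}^2=\|h\|_2^2+\|h'\|_2^2$.

Third, $A$ and $A^*$ are the convolutions with $e^{-x}\mathbf 1_{x>0}$ and $e^{x}\mathbf 1_{x<0}$. Hence $A$, $A^*$, $\partial A=1-A$ and $\partial A^*=A^*-1$ are bounded on $L^2$ and on $X$. Moreover,
$$\|Ah\|_X\le3\|h\|_Y,\qquad \|Ah\|_2=\|h\|_{H^{-1}}\le\|h\|_2. \tag{2}$$

**Lemma 1 (linear transport).** *Let $v\in E$ with $|v_x|\le L$, let $f\in L^\infty(I;X)$, and let $w_0\in X$. The problem $w_t+vw_x=f$, $w(0)=w_0$, has exactly one solution $w\in E$. For $N=L^2$ and for $N=X$,*
$$\|w(t)\|_N\le e^{L|t|}\Big(\|w_0\|_N+\Big|\int_0^t\|f(s)\|_N\,ds\Big|\Big).$$

*Proof.* Let $\phi_t$ be the flow of $v$, with $\phi_0=\mathrm{id}$. By Gronwall's inequality, $\phi_s\circ\phi_t^{-1}$ and its inverse have Lipschitz constant at most $e^{L|t-s|}$. By the chain rule and a change of variables, composition with this map has norm at most $e^{L|t-s|}$ on $N$.

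Since $v$ is bounded, $(t,y)\mapsto(t,\phi_t(y))$ is a bi-Lipschitz change of variables on $I\times\mathbb R$. It turns $\partial_t+v\partial_x$ into $\partial_t$ almost everywhere. So a Lipschitz function $w$ solves the problem if and only if
$$w(t)\circ\phi_t=w_0+\int_0^tf(s)\circ\phi_s\,ds .$$
This formula does define a Lipschitz function. Composing it with $\phi_t^{-1}$ and using Minkowski's inequality gives the estimate. Then $w_t=f-vw_x\in L^\infty(I;L^2)$, so $w\in E$.

Conversely, every solution in $E$ has bounded $w_x$ and $w_t$. It is therefore Lipschitz and given by the formula. ∎

**Lemma 2 (the source term).** *There is a nondecreasing function $K(R)\ge1+R$ such that, whenever $\|U\|_X,\|\tilde U\|_X\le R$,*
$$\|F(U)\|_X\le K(R)\|U\|_X,\qquad \|F(U)-F(\tilde U)\|_2\le K(R)\|U-\tilde U\|_2 .$$

*Proof.* The map $U\mapsto g$ satisfies two bounds of this form, since $X$ is an algebra and $g-\tilde g=(u+\tilde u+\kappa)(u-\tilde u)$. So do $P$, $P_x$ and $H$, which are obtained from $g$ and $r$ by linear operators bounded on both $X$ and $L^2$.

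It remains to treat $A(u_xH)$. By (2), $\|A(u_xH)\|_X\le3R\|H\|_X$. With $w=u-\tilde u$, the product rule gives
$$A(u_xH)-A(\tilde u_x\tilde H)=\partial A(wH)-A(wH_x)+A\big(\tilde u_x(H-\tilde H)\big).$$
The $L^2$ norm of the right side is at most $2\|H\|_X\|w\|_2+R\|H-\tilde H\|_2$. ∎

**Lemma 3 (the square of the slope).** *Let $u\in E$ and $f\in L^\infty(I;X)$ satisfy $u_t+uu_x=f$. Put $e=\frac12u_x^2$ and $\sigma=Ae$. Then $u\in C(I;H^1)$, $\sigma\in E$, and*
$$\sigma_t+u\sigma_x=A\big[u_x(f_x-e-\sigma)\big], \tag{3}$$
$$\tfrac12\|u(t)\|_{H^1}^2-\tfrac12\|u(0)\|_{H^1}^2=\int_0^t\!\!\int_{\mathbb R}\big(uf+u_x(f_x-e)\big)\,dx\,ds\qquad(t\in I). \tag{4}$$

*Proof.* For $\varepsilon>0$, let $D_\varepsilon u=\varepsilon^{-1}\big(u(\cdot+\varepsilon)-u\big)$ be the difference quotient in $x$. Put
$$q=D_\varepsilon u,\qquad a=\tfrac12\big(u(\cdot+\varepsilon)+u\big).$$
Like $u$, these functions are bounded and Lipschitz on $I\times\mathbb R$. Since $D_\varepsilon(\frac12u^2)=aq$, we have $q_t+(aq)_x=D_\varepsilon f$. Multiplying by $q$ gives
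$$(\tfrac12q^2)_t+(\tfrac12aq^2)_x=q\,\big(D_\varepsilon f-\tfrac12a_xq\big). \tag{5}$$

Let $\varepsilon\to0$. In $L^2(\mathbb R)$ we have $q\to u_x$, $a\to u$ and $a_x\to u_x$ for every $t$, and $D_\varepsilon f\to f_x$ for almost every $t$. All four are bounded in $Y$, uniformly in $\varepsilon$ and $t$. So $q^2$, $aq^2$ and the right side of (5) converge in $L^1(\mathbb R)$, boundedly in $t$. By dominated convergence,
$$e_t+(ue)_x=u_x(f_x-e) \tag{6}$$
in distributions.

If we integrate (5) over space and time before taking the limit, we get $\int e(t)-\int e(0)=\int_0^t\!\int u_x(f_x-e)$ for every $t$. Together with $\frac{d}{dt}\frac12\|u\|_2^2=\int uf$, this proves (4).

By (4), $\|u(t)\|_{H^1}$ is continuous, so $u\in C(I;H^1)$ by (1). As $u_x$ is bounded, $e\in C(I;L^2)$, and (2) gives $\sigma\in E$. Finally, $e=\sigma+\sigma_x$ implies
$$(1+\partial)(\sigma_t+u\sigma_x)=e_t+(ue)_x-u_x\sigma .$$
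Insert (6) and apply $A$ to obtain (3). ∎

## 3. Equivalence of (CH) and (S)

**Proposition 4.** *Let $u\in E$ and $\sigma=A(\frac12u_x^2)$.*

*(i) If $u$ solves (CH), then $(u,\sigma)$ lies in $E\times E$ and solves (S). Moreover, $u\in Z_T$ and $\|u(t)\|_{H^1}$ is constant.*

*(ii) If $(u,r)\in E\times E$ solves (S) and $r(0)=\sigma(0)$, then $r=\sigma$, and so $u$ solves (CH).*

*Proof.* Suppose that the first equation of (S) holds for some $r\in L^\infty(I;X)$. By Lemma 2, $f=-P_x$ lies in $L^\infty(I;X)$, so Lemma 3 applies. Put $\delta=r-\sigma$. From $P-P_{xx}=g+r+r_x$ and $e=\sigma+\sigma_x$ we get
$$f_x-e=g-P+\delta+\delta_x .$$
Hence $f_x-e-\sigma=H+2\delta+\delta_x$, and (3) reads
$$\sigma_t+u\sigma_x=A(u_xH)+A\big[u_x(2\delta+\delta_x)\big]. \tag{7}$$

(i) Equation (CH) is the first equation of (S) with $r=\sigma$. Then $\delta=0$, and (7) is the second equation of (S). Lemma 3 gives $\sigma\in E$ and $u\in C(I;H^1)$. With Lemma 2, this shows that $u_t=-uu_x-P_x\in C(I;L^2)$, so $u\in Z_T$. The integrand in (4) is
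$$-uP_x+u_x(g-P)=\big(\tfrac13u^3+\tfrac\kappa2u^2-uP\big)_x ,$$
whose integral over $\mathbb R$ is zero.

(ii) Subtract (7) from the second equation of (S). Then $\delta\in E$ satisfies
$$\delta_t+u\delta_x=-A\big[u_x(2\delta+\delta_x)\big],\qquad\delta(0)=0 .$$
By (2), the right side has $X$ norm at most $6\|u_x\|_\infty\|\delta\|_X$. Lemma 1 gives $\|\delta(t)\|_X\le C\big|\int_0^t\|\delta(s)\|_X\,ds\big|$, and Gronwall's inequality gives $\delta=0$. ∎

## 4. Proof of the theorem

**The difference estimate.** Let $U=(u,r)$, $\tilde U=(\tilde u,\tilde r)$, $W$ and $\tilde W$ be pairs in $E_\tau\times E_\tau$, each with $X$ norm at most $R$ at all times. Suppose that
$$W_t+uW_x=F(U),\qquad \tilde W_t+\tilde u\tilde W_x=F(\tilde U).$$
Then $V=W-\tilde W$ satisfies
$$V_t+uV_x=F(U)-F(\tilde U)-(u-\tilde u)\tilde W_x .$$
By Lemma 2, the right side has $L^2$ norm at most $2K(R)\|U-\tilde U\|_2$. Lemma 1 gives
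$$\|V(t)\|_2\le e^{R|t|}\Big(\|V(0)\|_2+2K(R)\Big|\int_0^t\|U(s)-\tilde U(s)\|_2\,ds\Big|\Big). \tag{8}$$

**Proof of (a).** For $b\ge0$, set
$$R=2b(1+b),\qquad K=K(R),\qquad T=T(b)=\frac1{4(1+b)K}.$$
The function $T(b)$ is positive and nonincreasing. Also
$$KT\le\tfrac14,\qquad e^{RT}\le e^{1/4}<\tfrac43,\qquad TKR=\tfrac b2 .$$

Let $\|u_0\|_X\le b$ and $U_0=\big(u_0,A(\frac12(u_0')^2)\big)$. By (2), $\|U_0\|_X\le b+\frac32b^2$. The set
$$\mathcal M=\Big\{U\in E_T\times E_T:\ \sup_{t}\|U(t)\|_X\le R\Big\}$$
is complete for the metric $\sup_t\|U(t)-\tilde U(t)\|_2$, because closed balls of $X$ are closed in $L^2$.

For $U=(u,r)\in\mathcal M$, let $\Gamma U=W$ be the solution of
$$W_t+uW_x=F(U),\qquad W(0)=U_0 .$$
By Lemmas 1 and 2,
$$\|W(t)\|_X\le\tfrac43\big(b+\tfrac32b^2+\tfrac b2\big)=R,$$
so $\Gamma$ maps $\mathcal M$ into itself. By (8), $\Gamma$ is a contraction with constant $\frac43\cdot2KT\le\frac23$.

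The fixed point $(u,r)$ solves (S). By Proposition 4, $u$ solves (CH) and belongs to $Z_T$. Lemma 1, applied to the first equation of (S), gives
$$\|u(t)\|_X\le\tfrac43\big(b+\tfrac b2\big)=2b .$$
Taking $b=\|u_0\|_X$ proves (a).

**Proof of (b).** By Proposition 4(i), two solutions of (CH) in $E_\tau$ with the same initial value give two solutions $U,\tilde U$ of (S) with the same initial value. Both are bounded in $X$ by some $R$. Apply (8) with $W=U$ and $\tilde W=\tilde U$. Gronwall's inequality gives $U=\tilde U$.

**Proof of (d).** Carry out the construction in (a) with $b=B$ for both initial values. By (b) and Proposition 4(ii), the fixed points are
$$U=\big(u,A(\tfrac12u_x^2)\big),\qquad \tilde U=\big(v,A(\tfrac12v_x^2)\big).$$
By (2), $\|U(t)-\tilde U(t)\|_2=d(u(t),v(t))$. Let $D$ be the supremum of this quantity over $|t|\le T(B)$. Then (8) gives $D\le\frac43d(u_0,v_0)+\frac23D$, that is, $D\le4d(u_0,v_0)$.

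**Proof of (c).** The limit satisfies $\|u_0\|_X\le B$, and by (2),
$$d(u_0^n,u_0)\le\|u_0^n-u_0\|_2+B\|(u_0^n-u_0)'\|_2\to0 .$$
By (d), the corresponding solutions of (S) satisfy $U^n\to U$ in $C(I;L^2)$.

Let $t_n\to t$ in $I$. Then $u^n(t_n)\to u(t)$ in $L^2$. By Proposition 4(i),
$$\|u^n(t_n)\|_{H^1}=\|u_0^n\|_{H^1}\to\|u_0\|_{H^1}=\|u(t)\|_{H^1}.$$
So $u^n(t_n)\to u(t)$ in $H^1$ by (1). The same holds along any subsequence. Since $I$ is compact and $u\in C(I;H^1)$, it follows that $u^n\to u$ in $C(I;H^1)$.

Consequently $u^nu^n_x\to uu_x$ in $C(I;L^2)$. By Lemma 2, $P^n_x\to P_x$ in $C(I;L^2)$. The equation then gives $u^n_t\to u_t$ in $C(I;L^2)$.

Finally, $u^n$ and $u^n_x$ are bounded in $L^\infty(I\times\mathbb R)$ and converge in $L^2(I\times\mathbb R)$. They therefore converge weak-star in $L^\infty(I\times\mathbb R)$. ∎
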